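\documentclass{article}

\usepackage{amsmath,amssymb,theorem}
\def\qed{\hfill\rule{1mm}{2.5mm}\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\BQ}{{\mathbb Q}}
\newcommand{\BF}{{\mathbb F}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{On the Positivity of the Special Polynomials of\\
$q$-Painlev\'e V and Related Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Masuda expressed a family of rational solutions of the $q$-Painlev\'e V equation by determinants, and observed that the normalized determinants have positive coefficients. We prove this by showing that they are specializations of cluster variables. The result holds for universal characters in any number of variables, attached to pairs of cores, and it also proves Tsuda's observation for the $q$-Painlev\'e equation of type $E_6^{(1)}$. We further compute the ultra-discrete limit of Masuda's solutions in closed form.
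\end{abstract}

\section{Introduction}

Many discrete Painlev\'e equations have rational or algebraic solutions built from special polynomials, and these polynomials are often specializations of characters of the general linear group. Our starting point is the $q$-Painlev\'e V equation ($q$-P$_{\rm V}$) of Kajiwara, Noumi and Yamada \cite{KNY},
\begin{equation}
\begin{gathered}
\bar f_i=a_ia_{i+1}f_{i+1}\frac{g_{i+2}}{g_i}\qquad(i\in\BZ/4\BZ),\\
g_i=1+a_if_i+a_ia_{i+1}f_if_{i+1}+a_ia_{i+1}a_{i+2}f_if_{i+1}f_{i+2}.
\end{gathered}
\label{qP5}
\end{equation}
Here $a_0a_1a_2a_3=q^{-1}$, $f_0f_2=f_1f_3=x^{-2}$ and $\bar f_i(x)=f_i(q^{1/2}x)$. For the parameters
\begin{equation}
(a_0,a_1,a_2,a_3)=(q^{n-\frac12}a,\ a^{-1},\ q^{-m-\frac12}a,\ q^{m-n}a^{-1}),\qquad m,n\in\BZ,
\label{para}
\end{equation}
Masuda \cite{M} constructed rational solutions from polynomials $U_{m,n}(x,a)$. He proved that $U_{m,n}$ is, up to an explicit factor, a determinant of continuous $q$-Laguerre polynomials.

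This determinant is a specialization of Koike's universal character \cite{Koike} for two staircase partitions. Tsuda \cite{T1} extended the formula to the $q$-Painlev\'e systems of type $A_{2g+1}^{(1)}$. Universal characters were then shown to solve $q$-P$_{\rm VI}$ \cite{TM}, the equation of type $E_6^{(1)}$ \cite{T2}, and a higher order analogue of $q$-P$_{\rm VI}$ \cite{T3}.

The entries of these determinants have denominators $1-q^k$, and their expansions have terms of both signs. Nevertheless Masuda observed that the coefficients of $U_{m,n}$ are positive \cite[Section 6]{M}, and Tsuda made the same observation for type $E_6^{(1)}$ \cite[Example 6.3]{T2}. We know of no proof of either statement. If one of the two partitions is empty, the polynomial is a specialization of a modified Macdonald polynomial, whose positivity is known \cite{Haiman,HHL}. For two non-empty partitions these results do not apply, and positivity can fail (Section \ref{remarks}). Nor is it enough that the B\"acklund transformations are subtraction-free, as $(1+q^3)/(1+q)$ shows.

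We prove a positivity theorem which covers all the families above. The method is to identify the normalized universal characters with specialized cluster variables, and then to apply the theorem of Lee and Schiffler \cite{LS}. The cluster structure of the $q$-Painlev\'e equations themselves is known \cite{Okubo,BGM,MOT}. So is our main tool, the reflection attached to an oriented cycle of a quiver \cite{GS,ILP,MOT}. The new step is the identification, with the exact normalizing factor, for any number of variables.

Section \ref{result} contains the statements. In Section \ref{bil} we prepare a bilinear relation and the reflection, and in Section \ref{seeds} we assemble universal characters into seeds. The theorems are proved in Section \ref{proof}, and Section \ref{remarks} lists consequences and open questions.

\section{Main Result\label{result}}

For a partition $\lambda$ we write $\lambda'$ for its conjugate and $H_\lambda=\prod(1-q^h)$ for the product over its hook lengths $h$. We call $\lambda$ a \emph{$d$-core} if none of its hook lengths is a multiple of $d$. In particular, every partition is a $0$-core. We put $\delta_n=(n,n-1,\dots,1)$.

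\begin{df}
For variables $\xi=(\xi_n)_{n\in\BZ\setminus\{0\}}$, put
\[
\sum_k p_kz^k=\exp\sum_{n\ge1}\frac{\xi_nz^n}{n},\qquad
\sum_k \tilde p_kz^k=\exp\sum_{n\ge1}\frac{\xi_{-n}z^n}{n}.
\]
The universal character of two partitions $\lambda,\mu$, of lengths $l,l'$, is
\begin{equation}
S_{[\lambda,\mu]}=\det\left(
\begin{array}{ll}
\tilde p_{\mu_{l'-i+1}+i-j},&1\le i\le l'\\
p_{\lambda_{i-l'}-i+j},&l'<i\le l+l'
\end{array}\right)_{1\le i,j\le l+l'}.
\label{UC}
\end{equation}
Let $r,s\ge0$ and $N=r+s\ge1$. Under the substitution
\begin{equation}
\xi_n=\frac{t_1^n+\dots+t_r^n-(-t_{r+1})^n-\dots-(-t_N)^n}{1-q^n}\qquad(n\ne0),
\label{spec}
\end{equation}
we define
\begin{equation}
P_{\lambda,\mu}(t|q)=(-1)^{|\mu|}q^{-e}H_\lambda H_\mu S_{[\lambda,\mu]},\qquad
e=\sum_i\max(\mu_i'-\lambda_i,0).
\label{P}
\end{equation}
\end{df}

Up to a rescaling of $t_{r+1},\dots,t_N$, the substitution (\ref{spec}) is that of \cite[(2.5)]{T2}. The normalization (\ref{P}) follows \cite[Example 6.3]{T2}.

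\begin{rem}\upshape
For $m,n\ge0$, Masuda's formula reads
\[
U_{m,n}=(-1)^{|\delta_n|}\kappa_m\kappa_nR_{m,n},\qquad
\kappa_n=q^{-\binom{n+1}{3}}(q^{\frac14}x)^{-|\delta_n|}H_{\delta_n}.
\]
Here $R_{m,n}$ is the determinant (\ref{UC}) for $(\lambda,\mu)=(\delta_n,\delta_m)$, with $p_k$ and $\tilde p_k$ replaced by the coefficients of $z^k$ in
\[
\frac{(q^{\frac14}bz,q^{\frac34}bz;q)_\infty}{(-q^{\frac14}xz,-q^{\frac34}z/x;q)_\infty}
\quad\mbox{and}\quad
\frac{(-q^{\frac14}xz,-q^{\frac34}z/x;q)_\infty}{(q^{\frac14}z/b,q^{\frac34}z/b;q)_\infty},
\qquad b=q^{\frac{n-m}2}a.
\]
Taking logarithms shows that these coefficients are $(-q^{1/2})^kp_k$ and $(-q^{1/2})^{-k}\tilde p_k$ for
\begin{equation}
r=s=2,\qquad (t_1,t_2,t_3,t_4)=(q^{-\frac14}x,\ q^{\frac14}x^{-1},\ q^{-\frac14}b,\ q^{\frac14}b).
\label{tM}
\end{equation}
Since $S_{[\lambda,\mu]}$ is homogeneous of degree $|\lambda|-|\mu|$ for $\deg\xi_n=n$, we get
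\begin{equation}
U_{m,n}=(-q)^{-|\delta_m|}q^{-\binom{m+1}3-\binom{n+1}3}\,
t_2^{|\delta_m|+|\delta_n|}H_{\delta_m}H_{\delta_n}S_{[\delta_n,\delta_m]}.
\label{US}
\end{equation}
With the conventions of \cite{M} for negative indices, $U_{m,n}$ as a function of $(x,b)$ is unchanged by $m\mapsto-m-1$ and by $n\mapsto-n-1$.
\end{rem}

\begin{thm}\label{main}
Let $\lambda$ and $\mu$ be $|r-s|$-cores; for $r=s$ they are arbitrary partitions. Then
\[
P_{\lambda,\mu}(t|q)\in\BZ_{\ge0}[q,t_1^{\pm1},\dots,t_N^{\pm1}],
\]
and $P_{\lambda,\mu}(t|1)=(t_1+\dots+t_N)^{|\lambda|}(t_1^{-1}+\dots+t_N^{-1})^{|\mu|}$.
\end{thm}

For $q$-P$_{\rm V}$ this has the following consequence.

\begin{thm}\label{PV}
For all $m,n\in\BZ$ we have $U_{m,n}\in\BZ_{\ge0}[x^{-1},a^{\pm1},q^{\pm1/2}]$, and the sum of the coefficients is $2^{m(m+1)+n(n+1)}$. Masuda's solution of (\ref{qP5}) with the parameters (\ref{para}) is the following ratio of these positive polynomials:
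\begin{equation}
\begin{aligned}
f_0&=\frac1{x^2f_2}=\frac{q^{\frac{n-m}2}}{x}\,
\frac{U_{m,n-1}(x,a)\,U_{m-1,n}(q^{\frac12}x,q^{-1}a)}
     {U_{m,n-1}(q^{\frac12}x,a)\,U_{m-1,n}(x,q^{-1}a)},\\
f_3&=\frac1{x^2f_1}=\frac{q^{\frac{m+n}2}}{x}\,
\frac{U_{m-1,n-1}(x,a)\,U_{m,n}(q^{\frac12}x,a)}
     {U_{m-1,n-1}(q^{\frac12}x,a)\,U_{m,n}(x,a)}.
\end{aligned}
\label{fU}
\end{equation}
\end{thm}

By (\ref{fU}), the ultra-discrete limit of the solution is determined by that of $U_{m,n}$, which the next theorem gives.

\begin{thm}\label{ultra}
Let $m,n\ge0$, and let ${\cal X}(b)$ be the infinite list of variables $q^k,\ q^{k+\frac12}x^{-2},\ q^{\frac k2}bx^{-1}$ $(k\ge0)$. For $|q|<1$ we have, in terms of skew Schur functions,
\begin{equation}
U_{m,n}=\frac{H_{\delta_m}H_{\delta_n}}{q^{\binom{m+1}3+\binom{n+1}3}}
\sum_\eta(q^{-\frac12}x^{-2})^{|\eta|}
s_{\delta_n/\eta}({\cal X}(b))\,s_{\delta_m/\eta}({\cal X}(b^{-1})).
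\label{series}
\end{equation}
Put $q=e^{-Q/\varepsilon}$, $x=e^{X/\varepsilon}$ and $b=e^{B/\varepsilon}$, with $X,B$ real and $Q>0$. Let $E_B(l)$ be the sum of the $l$ largest members of the list
\[
-kQ,\qquad -(k+\tfrac12)Q-2X,\qquad B-X-\tfrac k2Q\qquad(k\ge0).
\]
Then, with $m_j=\max(m-j,0)$ and $n_j=\max(n-j,0)$,
\begin{equation}
\begin{aligned}
&\lim_{\varepsilon\to+0}\varepsilon\log U_{m,n}
=\left[\binom{m+1}3+\binom{n+1}3\right]Q\\
&\qquad+\sum_{j\ge0}\ \max_{0\le l\le\min(m_j,n_j)}
\Bigl\{l\bigl(\tfrac Q2-2X\bigr)+E_B(n_j-l)+E_{-B}(m_j-l)\Bigr\}.
\end{aligned}
\label{maxplus}
\end{equation}
\end{thm}

\section{Bilinear Relations and Reflections\label{bil}}

We use two results of Koike \cite{Koike}. First, if $\xi_k=z_1^k+\dots+z_n^k$ for all $k\neq0$ and $n\ge l+l'$, then $S_{[\lambda,\mu]}$ is the character of $GL_n$ with highest weight $(\lambda_1,\dots,\lambda_l,0,\dots,0,-\mu_{l'},\dots,-\mu_1)$. Secondly,
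\[
S_{[\lambda,\mu]}=\sum_\eta(-1)^{|\eta|}s_{\lambda/\eta}[\xi_+]\,s_{\mu/\eta'}[\xi_-],
\]
where $[\xi_\pm]$ means that the $n$-th power sum is replaced by $\xi_{\pm n}$. We put $Z_{\lambda,\nu}=(-1)^{|\nu|}S_{[\lambda,\nu']}$, so that
\begin{equation}
Z_{\lambda,\nu}(\xi)=\sum_\eta s_{\lambda/\eta}[\xi_+]\,s_{\nu/\eta}[-\xi_-].
\label{Z}
\end{equation}
In particular,
\begin{equation}
Z_{\lambda,\nu}(\xi)=Z_{\nu,\lambda}(\hat\xi),\qquad\hat\xi_n=-\xi_{-n}.
\label{dual}
\end{equation}

\begin{lem}\label{q=1}
Under (\ref{spec}), the function $H_\lambda H_\nu Z_{\lambda,\nu}$ tends to $(\sum t_i)^{|\lambda|}(\sum t_i^{-1})^{|\nu|}$ as $q\to1$. Hence it is not identically zero.
\end{lem}

\noindent{\it Proof.}
Each $\xi_n$ has a simple pole at $q=1$, and $H_\lambda H_\nu$ has a zero of order $|\lambda|+|\nu|$ there. So the only monomial of (\ref{Z}) which contributes is $\xi_1^{|\lambda|}(-\xi_{-1})^{|\nu|}$. By the hook length formula, its coefficient is the reciprocal of the product of all hook lengths of $\lambda$ and $\nu$.
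\qed

A \emph{Maya diagram} is a set $M=\{c+\lambda_i-i\mid i\ge1\}$, where $c\in\BZ$ is its charge and $\lambda=\lambda(M)$ is a partition. Its complement in $\BZ$ is $\{c-\lambda_j'+j-1\mid j\ge1\}$. The hook lengths of $\lambda$ are the positive differences $k-k'$ with $k\in M$ and $k'\notin M$ \cite[I.1]{Mac}. We write $Z(M,M')=Z_{\lambda(M),\lambda(M')}$, $H(M)=H_{\lambda(M)}$ and $M\alpha=M\cup\{\alpha\}$.

For distinct $\alpha,\beta\notin M$ we have
\begin{equation}
H(M\alpha)H(M\beta)=(1-q^{|\alpha-\beta|})H(M)H(M\alpha\beta),
\label{hook}
\end{equation}
because every pair $\{k,k'\}$ other than $\{\alpha,\beta\}$ contributes equally to the two sides.

The next identity is a Pl\"ucker relation, of the same kind as the bilinear equations in \cite{T1,T2}.

\begin{prop}\label{plucker}
Let $\alpha,\beta\notin M$ be distinct, let $\gamma\in M'$, and put $M''=M'\setminus\{\gamma\}$. Write $Z^+$ for $Z$ evaluated at $(\xi_n+z^n)_{n\ne0}$. Then
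\begin{equation}
\begin{aligned}
&Z(M\beta,M')Z^+(M\alpha,M'')-Z(M\alpha,M')Z^+(M\beta,M'')\\
&\hskip90pt=\sgn(\alpha-\beta)\,z\,Z(M,M'')Z^+(M\alpha\beta,M').
\end{aligned}
\label{bilinear}
\end{equation}
\end{prop}

\noindent{\it Proof.}
We may assume $\alpha>\beta$. For $I=\{k_1>\dots>k_n\}\subset\BZ$, put $[I]=\det(z_i^{k_j})_{i,j=1}^n$, and let $\Delta_n$ be the Vandermonde determinant of $z_1,\dots,z_n$. Take a large integer $K$, and let $I=(M+K)\setminus M'$ and $n=|I|$. The first result of Koike and Weyl's character formula give
\begin{equation}
[I]=(-1)^{|\lambda(M')|}\,\Delta_n\,(z_1\cdots z_n)^{c'}Z(M,M'),
\label{weyl}
\end{equation}
where $c'$ is the charge of $M'$ and $\xi_k=z_1^k+\dots+z_n^k$.

The integers $\alpha_1=\alpha+K$, $\beta_1=\beta+K$ and $\gamma$ are decreasing and lie outside $I$. The three-term Pl\"ucker relation for flag minors is therefore
\[
[I\beta_1][I\alpha_1\gamma]-[I\alpha_1][I\beta_1\gamma]=[I\gamma][I\alpha_1\beta_1].
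\]
Apply (\ref{weyl}) to the six minors. The signs, the Vandermonde determinants and the powers of $z_1\cdots z_{n+1}$ are common to the three products. Since $M''$ has charge $c'-1$, the right side has one more factor $z_{n+2}$ than the left.

This proves (\ref{bilinear}) for $z=z_{n+2}$ and $\xi_k=z_1^k+\dots+z_{n+1}^k$. Any fixed finite set of these power sums is algebraically independent when $K$ is large, so the identity holds in general.
\qed

We next recall what is needed from cluster algebras \cite{FZ}. Let $\BF=\BQ(q,t_1,\dots,t_N)$, and let $G\subset\BF^\times$ be the group of Laurent monomials with coefficient $1$. Let $\BF_+$ be the set of quotients of non-empty sums of elements of $G$. We write $A\doteq A'$ if $A/A'\in G$, and $[c]_+=\max(c,0)$.

By a \emph{seed} on a finite set $V$ we mean a triple $\Sigma=(\Omega,A,Y)$. It consists of a skew-symmetric integer matrix $(\Omega_{uv})_{u,v\in V}$, elements $A_v\in\BF^\times/G$, and elements $Y_v\in\BF_+$. The \emph{mutation} at $k\in V$ changes the sign of row and column $k$ of $\Omega$, keeps $A_v$ for $v\ne k$, and sets, for $u,v\ne k$,
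\begin{equation}
\begin{gathered}
\Omega'_{uv}=\Omega_{uv}+[\Omega_{uk}]_+[\Omega_{kv}]_+-[-\Omega_{uk}]_+[-\Omega_{kv}]_+,\\
Y'_k=Y_k^{-1},\qquad Y_v'=Y_vY_k^{[\Omega_{kv}]_+}(1+Y_k)^{-\Omega_{kv}},\\
A_k'\doteq A_k^{-1}(1+Y_k)\prod_uA_u^{[-\Omega_{uk}]_+}.
\end{gathered}
\label{mut}
\end{equation}
Two seeds are \emph{equivalent} if they are related by mutations and relabellings of $V$.

\begin{thm}[Lee and Schiffler \cite{LS}]\label{pos}
Suppose that a seed has $A_v\doteq1$ and $Y_v\in G$ for all $v$. Then in every equivalent seed each $A_v$ is represented by a Laurent polynomial with non-negative integer coefficients.
\end{thm}

The statement in \cite{LS} is that every cluster variable of a skew-symmetric cluster algebra is a Laurent polynomial with non-negative integer coefficients in any cluster. To obtain the form above, take principal coefficients. Specialize the initial cluster variables to $1$ and the initial coefficients to $Y_v$. The variables $\hat y_v$ of \cite[Proposition 3.9]{FZ} then obey the rule for $Y_v$ in (\ref{mut}), and the exchange relation becomes, modulo $G$, the rule for $A_k$.

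The following lemma describes the reflection of \cite{GS,ILP,MOT} in the form we need.

\begin{lem}\label{refl}
Let $\Sigma$ be a seed, let $\ell\ge2$, and let $C=\{v_i\mid i\in\BZ/\ell\BZ\}$ consist of $\ell$ distinct vertices. Suppose that there are integers $c_{u,i}$ $(u\notin C,\ i\in\BZ/\ell\BZ)$ such that
\begin{equation}
\Omega_{v_hv_i}=\delta_{h,i-1}-\delta_{h,i+1},\qquad
\Omega_{uv_i}=c_{u,i+1}-c_{u,i},\qquad\min_ic_{u,i}=0.
\label{hyp1}
\end{equation}
Suppose also that $\rho_i\in\BF^\times$ $(i\in\BZ)$ satisfy $\rho_{i+\ell}=\zeta\rho_i$ with $\zeta\in G$, and that the differences $w_i=\rho_{i-1}-\rho_i$ satisfy
\begin{equation}
w_i\doteq\frac{\prod_{u\notin C}A_u^{c_{u,i}}}{A_{v_{i-1}}A_{v_i}},\qquad
Y_{v_i}=\frac{w_{i+1}}{w_i}.
\label{hyp2}
\end{equation}
Then $\Sigma$ is equivalent to the seed $\Sigma^*=(\Omega,A^*,Y^*)$ given, for $u\notin C$, by
\begin{equation}
\begin{aligned}
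A^*_{v_i}&\doteq(1-\zeta)\rho_iA_{v_i},&\qquad A_u^*&\doteq A_u,\\
Y^*_{v_i}&=Y_{v_i}\frac{\rho_{i-1}}{\rho_{i+1}},&
Y^*_u&=Y_u\prod_{i=1}^\ell\Bigl(\frac{\rho_i}{\rho_{i-1}}\Bigr)^{c_{u,i}}.
\end{aligned}
\label{star}
\end{equation}
\end{lem}

The factor $1-\zeta$ will produce the hook products. Since it matters here, a full proof is included in Appendix \ref{PL}.

\section{Construction of Seeds\label{seeds}}

Put $\sigma_i=1$ for $1\le i\le r$ and $\sigma_i=-1$ for $r<i\le N$. Extend $t_i$ and $\sigma_i$ to all $i\in\BZ$, and define integers $h_i$, by
\[
t_{i+N}=qt_i,\qquad\sigma_{i+N}=\sigma_i,\qquad h_i-h_{i-1}=\sigma_i,\qquad h_0=0.
\]
Put
\[
\xi_n^{(i)}=\frac1{1-q^n}\sum_{k=i+1}^{i+N}\sigma_k(\sigma_kt_k)^n\qquad(n\ne0).
\]
Then $\xi^{(0)}$ is the substitution (\ref{spec}), and
\begin{equation}
\xi_n^{(i-1)}-\xi_n^{(i)}=\sigma_i(\sigma_it_i)^n,\qquad\xi_n^{(i+N)}=q^n\xi_n^{(i)}.
\label{shift}
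\end{equation}

Fix an integer $L\ge2$ which divides $r-s$. A \emph{chain} is an increasing sequence ${\bf M}=(M_j)_{j\in\BZ}$ of Maya diagrams with $|M_j\setminus M_{j-1}|=1$ and $M_{j+L}=M_j+L$. For two chains ${\bf M},{\bf M}'$ we put
\begin{equation}
\tau_{i,j}=Z(M_j,M'_{j+h_i})\big|_{\xi=\xi^{(i)}},\qquad
W_{i,j}=t_i\,\frac{\tau_{i-1,j+\sigma_i}\,\tau_{i,j-\sigma_i}}{\tau_{i-1,j}\,\tau_{i,j}}.
\label{tau}
\end{equation}
No $\tau_{i,j}$ vanishes, by Lemma \ref{q=1} applied to $t_{i+1},\dots,t_{i+N}$. Homogeneity and the congruence $h_{i+N}\equiv h_i\pmod L$ give
\begin{equation}
\tau_{i,j+L}=\tau_{i,j},\qquad
\tau_{i+N,j}=q^{|\lambda(M_j)|-|\lambda(M'_{j+h_i})|}\,\tau_{i,j}.
\label{period}
\end{equation}

We shall use the following \emph{balance property} of $W_{i,j}$. The diagrams of ${\bf M}'$ in its numerator are $M'_{j+h_i}$ and $M'_{j+h_{i-1}}$, the same as in its denominator. The diagrams of ${\bf M}$ are $M_{j-1},M_{j+1}$ in the numerator and $M_j,M_j$ in the denominator, whatever $i$ is.

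In particular $W_{i+N,j}/W_{i,j}$ is independent of $i$. Hence
\begin{equation}
A_{i,j}\doteq H(M_j)H(M'_{j+h_i})\,\tau_{i,j}
\label{A}
\end{equation}
and
\begin{equation}
Y_{i,j}=\frac{W_{i+1,j}}{W_{i,j}}
=\frac{t_{i+1}}{t_i}\cdot\frac{\tau_{i-1,j}}{\tau_{i-1,j+\sigma_i}}\cdot
\frac{\tau_{i+1,j-\sigma_{i+1}}}{\tau_{i+1,j}}\cdot
\Bigl(\frac{\tau_{i,j+1}}{\tau_{i,j-1}}\Bigr)^{\frac{\sigma_i+\sigma_{i+1}}2}
\label{Y}
\end{equation}
depend only on the class of $(i,j)$ in $V=\BZ/N\BZ\times\BZ/L\BZ$.

For $u\in V$ and $v=(i,j)$, let $\Omega_{uv}$ be the sum of the exponents in (\ref{Y}) of the symbols $\tau$ whose index is congruent to $u$. The matrix $\Omega$ is skew-symmetric. Indeed, $\tau_{i+1,j}$ and $\tau_{i+1,j-\sigma_{i+1}}$ have exponents $-1$ and $1$ in $Y_{i,j}$, while $\tau_{i,j}$ has exponents $1$ and $-1$ in $Y_{i+1,j}$ and $Y_{i+1,j-\sigma_{i+1}}$. The contribution of the last factor of (\ref{Y}) is skew-symmetric by itself. We denote the triple $(\Omega,A,Y)$ by $\Sigma({\bf M},{\bf M}')$.

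The two chains play symmetric roles.

\begin{lem}\label{sym}
Carry out the same construction with $\hat t_i=t_{1-i}^{-1}$, $\hat\sigma_i=\sigma_{1-i}$ and the pair $({\bf M}',{\bf M})$. The resulting triple is $\Sigma({\bf M},{\bf M}')$, relabelled by $(i,j)\mapsto(-i,j+h_i)$.
\end{lem}

\noindent{\it Proof.}
We have $\hat t_{i+N}=q\hat t_i$, $\hat h_{-i}=-h_i$ and $\hat\xi^{(-i)}_n=-\xi^{(i)}_{-n}$. So (\ref{dual}) gives $\hat\tau_{-i,j+h_i}=\tau_{i,j}$, which proves the claim for $A$. With $k=j+h_i$, it also gives
\[
\frac{\hat\tau_{-i-1,k}}{\hat\tau_{-i-1,k+\hat\sigma_{-i}}}
=\frac{\tau_{i+1,j-\sigma_{i+1}}}{\tau_{i+1,j}},\qquad
\frac{\hat\tau_{-i+1,k-\hat\sigma_{1-i}}}{\hat\tau_{-i+1,k}}
=\frac{\tau_{i-1,j}}{\tau_{i-1,j+\sigma_i}}.
\]
Thus the expression (\ref{Y}) for $\hat Y_{-i,k}$ is the one for $Y_{i,j}$ with its second and third factors interchanged. This proves the claim for $Y$ and $\Omega$.
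\qed

Given a chain and $j\in\BZ$, write $M_j=M_{j-1}\beta$ and $M_{j+1}=M_j\alpha$. Let $s_j{\bf M}$ be the chain obtained by replacing $M_{j+kL}$ with $(M_{j-1}\alpha)+kL$ for all $k\in\BZ$.

\begin{prop}\label{step}
Let $N\ge3$. If $\Sigma({\bf M},{\bf M}')$ is a seed, then $\Sigma(s_j{\bf M},{\bf M}')$ and $\Sigma({\bf M},s_j{\bf M}')$ are seeds equivalent to it.
\end{prop}

\noindent{\it Proof.}
We mark the quantities belonging to $(s_j{\bf M},{\bf M}')$ by a tilde, and put $R_i=\tilde\tau_{i,j}/\tau_{i,j}$. By (\ref{period}), $R_{i+N}=\zeta R_i$ with $\zeta=q^{\alpha-\beta}$.

Apply Proposition \ref{plucker} with $M=M_{j-1}$, taking for $M'$ and $M''$ the larger and the smaller of $M'_{j+h_{i-1}}$ and $M'_{j+h_i}$. Choose $(\xi,z)=(\xi^{(i)},t_i)$ if $\sigma_i=1$, and $(\xi,z)=(\xi^{(i-1)},-t_i)$ if $\sigma_i=-1$. By (\ref{shift}), both cases give
\[
\tau_{i,j}\tilde\tau_{i-1,j}-\tilde\tau_{i,j}\tau_{i-1,j}
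=\sgn(\alpha-\beta)\,t_i\,\tau_{i-1,j+\sigma_i}\tau_{i,j-\sigma_i}.
\]
That is, $R_{i-1}-R_i=\sgn(\alpha-\beta)W_{i,j}$. Now set
\[
\rho_i=\sgn(\alpha-\beta)\frac{H(M_{j-1})H(M_{j+1})}{H(M_j)^2}R_i,\qquad w_i=\rho_{i-1}-\rho_i.
\]
The balance property gives
\begin{equation}
w_i\doteq\frac{A_{i-1,j+\sigma_i}A_{i,j-\sigma_i}}{A_{i-1,j}A_{i,j}},\qquad
Y_{i,j}=\frac{w_{i+1}}{w_i}.
\label{w}
\end{equation}
Since $\sgn(\alpha-\beta)(1-\zeta)\doteq1-q^{|\alpha-\beta|}$, the identity (\ref{hook}) gives
\begin{equation}
\tilde A_{i,j}\doteq(1-\zeta)\rho_iA_{i,j}=(w_{i+1}+\dots+w_{i+N})A_{i,j}.
\label{rec}
\end{equation}
So far the assumption $N\ge3$ has not been used.

Let $v_i=(i,j)$, and let $c_{u,i}$ be the number of times that $u$ occurs among $(i-1,j+\sigma_i)$ and $(i,j-\sigma_i)$. These two vertices lie outside $C=\{v_i\}$ because $L\ge2$. For $u=(i,j')\notin C$, only $c_{u,i}$ and $c_{u,i+1}$ can be non-zero. Since $N\ge3$, it follows that $\min_hc_{u,h}=0$. The other conditions in (\ref{hyp1}) follow from $Y_{i,j}=W_{i+1,j}/W_{i,j}$, and (\ref{hyp2}) is (\ref{w}). So Lemma \ref{refl} applies with $\ell=N$, and $A^*\doteq\tilde A$ by (\ref{rec}).

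It remains to show that $Y^*=\tilde Y$. By (\ref{Y}), $\tilde Y_{i,j}=Y_{i,j}R_{i-1}/R_{i+1}$, in agreement with (\ref{star}). For $u=(i,j')\notin C$, the same formula gives
\[
\tilde Y_u=Y_u\,R_{i-1}^{-c_{u,i}}\,R_i^{\,k}\,R_{i+1}^{c_{u,i+1}}
\]
for some integer $k$. By the balance property, $Y_u$ has total degree zero in the symbols $\tau$ whose second index is congruent to $j$. Hence $k=c_{u,i}-c_{u,i+1}$, again in agreement with (\ref{star}). Thus $\Sigma^*=\Sigma(s_j{\bf M},{\bf M}')$.

The argument does not depend on the order of the signs $\sigma_i$, and it applies equally to the data $\hat t_i,\hat\sigma_i$. Lemma \ref{sym} therefore gives the assertion for $s_j{\bf M}'$.
\qed

\section{Proof of Theorems \ref{main}, \ref{PV} and \ref{ultra}\label{proof}}

We shall use the fact that $s_{\delta_n/\eta}$ is a polynomial in the odd power sums. For $\eta=\emptyset$ this follows from the Murnaghan--Nakayama rule, since all hook lengths of $\delta_n$ are odd. The general case follows because skewing by $s_\eta$ is a differential operator with constant coefficients in the power sums \cite[I.5]{Mac}.

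\medskip
\noindent{\it Proof of Theorem \ref{main}.}
Put $\nu=\mu'$, so that $P_{\lambda,\mu}=q^{-e}H_\lambda H_\nu Z_{\lambda,\nu}$. The value at $q=1$ is given by Lemma \ref{q=1}.

As $q\to0$ we have $\xi_n=O(1)$ and $\xi_{-n}=O(q^n)$ for $n>0$. Each term of (\ref{Z}) is therefore $O(q^{|\nu|-|\eta|})$, and $\eta\subset\lambda\cap\nu$ implies $|\nu|-|\eta|\ge e$. So $P_{\lambda,\mu}$ is regular at $q=0$. It remains to prove that it is a Laurent polynomial with non-negative integer coefficients.

If $|r-s|=1$, both partitions are empty and there is nothing to prove. If $|r-s|\ge2$, take $L=|r-s|$. If $r=s$, take any $L\ge2$ larger than all hook lengths of $\lambda$ and $\nu$. In either case $\lambda$ and $\nu$ are $L$-cores.

A Maya diagram $M$ of $\lambda$ then satisfies $M-L\subset M$. Let $g(-L),\dots,g(-1)$ be the largest elements of $M$ in the $L$ residue classes, and extend $g$ by $g(j+L)=g(j)+L$. Then $g$ is a bijection of $\BZ$, and $M_j=g(\BZ_{<j})$ is a chain with $M_0=M$. As an element of the extended affine symmetric group, $g$ is a translation composed with a product of $L$-periodic adjacent transpositions. Multiplying $g$ on the right by such a transposition changes the chain by one operation $s_j$. Hence ${\bf M}$ is reached by the operations $s_j$ from a chain in which all partitions are empty. We choose ${\bf M}'$ for $\nu$ in the same way. In $\Sigma({\bf M},{\bf M}')$ we then have $A_{0,0}\doteq P_{\lambda,\mu}$.

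For two chains of empty partitions we have $\tau_{i,j}=1$. Their triple is a seed with $A_{i,j}\doteq1$ and $Y_{i,j}=t_{i+1}/t_i\in G$. If $N\ge3$, Proposition \ref{step} shows that $\Sigma({\bf M},{\bf M}')$ is equivalent to this seed, and Theorem \ref{pos} completes the proof.

Finally let $N=2$. The $2$-cores are the staircases, and the $\xi_n$ with odd $n$ do not depend on the signs $\sigma_i$. So we may assume $r=s=1$. By (\ref{period}) and (\ref{Y}), every $Y_{i,j}$ is then $(t_2/t_1)^{\pm1}$ times a power of $q$. Formula (\ref{rec}) becomes
\[
\tilde A_{i,j}\doteq w_{i+1}(1+Y_{i+1,j})A_{i,j}.
\]
By induction, using (\ref{w}) and Lemma \ref{sym}, $P_{\lambda,\mu}$ is an element of $G$ times a product of integer powers of binomials $1+q^kt_2/t_1$. No power can be negative, since $P_{\lambda,\mu}\in\BQ(q)[t_1^{\pm1},t_2^{\pm1}]$.
\qed

\noindent{\it Proof of Theorem \ref{PV}.}
For the first assertion we may take $m,n\ge0$. Put $D=|\delta_m|+|\delta_n|$. By (\ref{US}), $U_{m,n}$ is an integer power of $q$ times $t_2^DP_{\delta_n,\delta_m}$, evaluated at (\ref{tM}).

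In each monomial of $P_{\delta_n,\delta_m}$, the absolute values of the exponents of the $t_i$ add up to at most $D$. So $U_{m,n}$ contains no positive power of $x$. Since $t_2^DP_{\delta_n,\delta_m}$ has even degree in $t$, only even powers of $q^{1/4}$ occur. Theorem \ref{main} now shows that the coefficients are non-negative integers with sum $4^D$.

For (\ref{fU}) we use the B\"acklund transformations $s_i,\pi$ and the functions $\tau_i,\bar\tau_i$ $(i\in\BZ/4\BZ)$ of \cite[Section 3]{M}. We may assume that $q$ and $a$ are positive. Put $\theta_i=\tau_i/\bar\tau_i$ and $\chi_i=(a_i+f_i)/(1+a_if_i)$. Then
\[
s_i(a_i)=a_i^{-1},\quad s_i(a_{i\pm1})=a_ia_{i\pm1},\quad
s_i(f_{i\pm1})=\chi_i^{\pm1}f_{i\pm1},\quad s_i(\theta_i)=a_i^{-1}\chi_i\theta_i,
\]
and $s_i$ fixes the other $a_j,f_j,\theta_j$. It follows that the four quantities
\[
\phi_j=f_j\Bigl(\frac{a_{j-1}}{a_{j+1}}\Bigr)^{1/2}\frac{\theta_{j+1}}{\theta_{j-1}}
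\]
are fixed by every $s_i$ and permuted by $\pi$. For $m=n=0$ we have $f_j=x^{-1}$, $\theta_j=1$ and $a_{j-1}=a_{j+1}$. Hence $\phi_j=x^{-1}$ on the whole family.

By \cite[Section 4]{M}, the functions $\tau_0,\dots,\tau_3$ of the solution with parameters (\ref{para}) are
\[
U_{m,n}(x,a),\quad U_{m-1,n}(x,q^{-1}a),\quad U_{m-1,n-1}(x,a),\quad U_{m,n-1}(x,a),
\]
up to factors which are the same for $\tau_j$ and $\tau_{j+2}$. The same holds for $\bar\tau_j$ with $x$ replaced by $q^{1/2}x$. The equations $\phi_0=\phi_3=x^{-1}$ now give (\ref{fU}).
\qed

\noindent{\it Proof of Theorem \ref{ultra}.}
For odd $k>0$, the quantities $\xi_k$ and $-\xi_{-k}$ are the $k$-th power sums of the lists $(q^jt_i)$ and $(q^{j+1}t_i^{-1})$, where $1\le i\le4$ and $j\ge0$. Under (\ref{tM}) these lists are $t_2^{-1}{\cal X}(b)$ and $qt_2^{-1}{\cal X}(b^{-1})$. Since $t_2^2/q=q^{-1/2}x^{-2}$, formulas (\ref{US}) and (\ref{Z}) give (\ref{series}).

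Expand the sum in (\ref{series}) over pairs of semistandard tableaux. It takes the form $\sum e^{\omega/\varepsilon}$, with exponents $\omega$ independent of $\varepsilon$, and it converges at $\varepsilon=1$. Hence $\varepsilon$ times its logarithm tends to the largest $\omega$. The hook products tend to $1$.

Arrange each list of variables in decreasing order. For fixed $\eta$, the largest term is obtained by filling every column of each skew diagram with $1,2,3,\dots$, and this filling is semistandard. Its exponent is the sum over $j$ of the expressions in braces in (\ref{maxplus}), taken at $l=\eta'_{j+1}$. So we only need to check that the maxima for the different $j$ are attained by a single partition $\eta$.

By symmetry, assume $m\le n$. For $j\le m$ put $k=m-j-l$. Apart from a term independent of $k$, the expression in braces is
\[
-k\bigl(\tfrac Q2-2X\bigr)+E_B(n-m+k)+E_{-B}(k),\qquad0\le k\le m-j.
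\]
This function of $k$ is concave and does not depend on $j$. If $k_0$ maximizes it for $0\le k\le m$, then $\min(k_0,m-j)$ maximizes it for $0\le k\le m-j$. The corresponding values $l=\max(m-k_0-j,0)$ are the column lengths of $\eta=\delta_{m-k_0}$.
\qed

\section{Remarks\label{remarks}}

With $r=s=2$, Theorem \ref{main} applies to all pairs of partitions. It therefore covers the special polynomials of the systems of type $A_{2g+1}^{(1)}$ \cite{T1}, of $q$-P$_{\rm VI}$ \cite{TM}, and of its higher order analogue \cite{T3}, written in the variables (\ref{spec}). With $(r,s)=(3,0)$ it applies to pairs of $3$-cores. The polynomial of \cite[Example 6.3]{T2} is $(ab)^{|\lambda|+|\mu|}P_{\lambda,\mu}(a^{-1},b^{-1},ab\,|\,q)$, so Tsuda's observation for type $E_6^{(1)}$ follows.

Positivity gives information which is hard to read from the determinant. For example, the entries of the determinant have poles at roots of unity. Yet Theorem \ref{main} yields, uniformly on the circle $|q|=1$, the bound
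\[
|U_{m,n}(x,a)|\le
\Bigl(1+\frac{2}{|ax|}+\frac1{|x|^2}\Bigr)^{\frac{m(m+1)}2}
\Bigl(1+\frac{2|a|}{|x|}+\frac1{|x|^2}\Bigr)^{\frac{n(n+1)}2}.
\]
Equality holds for $q^{1/2}=1$ and $x,a>0$.

The hypothesis on cores cannot simply be omitted, since $P_{(1),(1)}=1-q+q^2$ when $N=1$. We do not know whether it is needed when $N\ge2$.

Theorem \ref{main} implies that $P_{\lambda,\mu}$ is a sum of $N^{|\lambda|+|\mu|}$ monomials, one for each filling of the two diagrams with the letters $1,\dots,N$. Our proof gives the subtraction-free recurrence (\ref{rec}), but no rule for the power of $q$ attached to a filling. For $\mu=\emptyset$ such a rule is provided by \cite{HHL}. We leave the general case open.

\appendix
\section{Table of $P_{\lambda,\mu}$}

The following examples are obtained directly from (\ref{Z}). We put $T=\sum_it_i$ and $T^*=\sum_it_i^{-1}$.
\begin{align*}
P_{(1),\emptyset}&=T,\qquad P_{\emptyset,(1)}=T^*,\\
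P_{(2),\emptyset}&=\sum_{i\le r}t_i^2+q\sum_{i>r}t_i^2+(1+q)\sum_{i<j}t_it_j,\\
P_{(1),(1)}&=qTT^*+(1-q)^2=1+(N-2)q+q^2+q\sum_{i\ne j}t_it_j^{-1},\\
P_{(2),(1)}&=qP_{(2),\emptyset}T^*+(1-q)(1-q^2)T.
\end{align*}
In $P_{(2),(1)}$ the coefficient of $t_i$ is $1+(N-1)q+(N-2)q^2+q^3$ for $i\le r$, and $1+(N-2)q+(N-1)q^2+q^3$ for $i>r$.

\section{Proof of Lemma \ref{refl}\label{PL}}

We argue by induction on the length of the cycle, as is done for the $Y$-variables in \cite[Section 3]{MOT}. We write $A_i,Y_i$ for $A_{v_i},Y_{v_i}$, and $c_i$ for $c_{u,i}$, where $u$ is a vertex outside $C$. Note that
\[
(1-\zeta)\rho_i=w_{i+1}+\dots+w_{i+\ell}.
\]
Together with (\ref{hyp2}), this shows that $\zeta\ne1$ and $\rho_i/\rho_{i-1}\in\BF_+$. Thus $\Sigma^*$ is a seed.

\medskip
\noindent{\it The case $\ell=2$.}
Here $\Omega_{v_1v_2}=0$, and $\Omega_{uv_1}=-\Omega_{uv_2}=c_2-c_1$ with $\min(c_1,c_2)=0$. Mutate at $v_1$ and then at $v_2$. The two changes to each entry $\Omega_{uu'}$ outside $C$ are opposite, so they cancel. The rows and columns of $v_1$ and $v_2$ change sign, which amounts to interchanging these two vertices.

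By (\ref{hyp2}) and $Y_1Y_2=\zeta$, we have
\begin{gather*}
A_1'\doteq A_1^{-1}(1+Y_1)\prod_uA_u^{c_{u,1}}\doteq(w_1+w_2)A_2\doteq A_2^*,\\
Y_1'=Y_1^{-1}=\zeta^{-1}Y_2=Y_2^*.
\end{gather*}
In the same way $A_2'\doteq A_1^*$ and $Y_2'=Y_1^*$. Finally,
\[
\frac{Y_u'}{Y_u}
=\Bigl(\frac{Y_1(1+Y_2)}{1+Y_1}\Bigr)^{c_1}\Bigl(\frac{Y_2(1+Y_1)}{1+Y_2}\Bigr)^{c_2}
=\Bigl(\frac{\rho_1}{\rho_0}\Bigr)^{c_1}\Bigl(\frac{\rho_2}{\rho_1}\Bigr)^{c_2}.
\]
The result is therefore $\Sigma^*$ with $v_1$ and $v_2$ interchanged.

\medskip
\noindent{\it The case $\ell\ge3$.}
Let $\Sigma'$ be the mutation of $\Sigma$ at $v_1$, and put $c=\min(c_1,c_2)$. From (\ref{mut}) we get
\begin{gather*}
\Omega'_{v_0v_2}=\Omega_{v_0v_2}+1,\qquad\Omega'_{v_1v_0}=1,\qquad\Omega'_{v_1v_2}=-1,\\
\Omega'_{uv_0}=c-c_0,\qquad\Omega'_{uv_2}=c_3-c,\\
Y_0'=Y_0(1+Y_1)=\frac{w_1+w_2}{w_0},\qquad
Y_2'=\frac{Y_2Y_1}{1+Y_1}=\frac{w_3}{w_1+w_2},\\
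Y_u'=Y_u\Bigl(\frac{Y_1}{1+Y_1}\Bigr)^{c_1-c}(1+Y_1)^{c_2-c},\qquad
A_1'\doteq\frac{A_2}{A_1}(1+Y_1)\prod_uA_u^{c_1-c}.
\end{gather*}
The last formula implies
\[
w_1+w_2=w_1(1+Y_1)\doteq\frac{A_1'\prod_uA_u^{c}}{A_0A_2}.
\]
Hence $\Sigma'$ satisfies the hypotheses of the lemma for the cycle $C\setminus\{v_1\}$, with the same $\zeta$ and with the terms $\rho_i$, $i\equiv1\pmod\ell$, deleted. For $u\notin C$, the two exponents $c_1,c_2$ are replaced by the single exponent $c$, so the minimum is still zero. The new outside vertex $v_1$ has exponent $1$ in $w_1+w_2$ and exponent $0$ in the other differences. By induction, $\Sigma'$ is equivalent to $(\Sigma')^*$.

It remains to show that $(\Sigma')^*$ is the mutation $(\Sigma^*)'$ of $\Sigma^*$ at $v_1$. Both have the matrix $\Omega'$. From $Y_1=(\rho_1-\rho_2)/(\rho_0-\rho_1)$ and $Y_1^*=Y_1\rho_0/\rho_2$ we obtain
\[
1+Y_1^*=\frac{\rho_1}{\rho_2}(1+Y_1),\qquad
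\frac{Y_1^*}{1+Y_1^*}=\frac{\rho_0}{\rho_1}\cdot\frac{Y_1}{1+Y_1}.
\]
The first identity shows that the $A$-variable of $(\Sigma^*)'$ at $v_1$ is $A_1'$, as it is in $(\Sigma')^*$. The two identities also show that the $Y$-variables of $(\Sigma^*)'$ at $v_0$, $v_1$, $v_2$ and $u$ are, respectively,
\[
Y_0'\frac{\rho_{-1}}{\rho_2},\qquad
Y_1'\frac{\rho_2}{\rho_0},\qquad
Y_2'\frac{\rho_0}{\rho_3},\qquad
Y_u'\Bigl(\frac{\rho_2}{\rho_0}\Bigr)^{c}\prod_{i=3}^\ell\Bigl(\frac{\rho_i}{\rho_{i-1}}\Bigr)^{c_i}.
\]
These are the values prescribed by (\ref{star}) for $(\Sigma')^*$. The remaining variables are not affected by the mutation at $v_1$, and they agree as well. Thus $\Sigma$, $\Sigma'$, $(\Sigma')^*$ and $\Sigma^*$ are all equivalent.
\qed

\begin{thebibliography}{99}

\bibitem{BGM}
M. Bershtein, P. Gavrylenko and A. Marshakov, Cluster integrable systems, $q$-Painlev\'e equations and their quantization, J. High Energy Phys. 2018, no.~2, 077.

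\bibitem{FZ}
S. Fomin and A. Zelevinsky, Cluster algebras IV: Coefficients, Compos. Math. {\bf 143} (2007) 112--164.

\bibitem{GS}
A. Goncharov and L. Shen, Donaldson--Thomas transformations of moduli spaces of $G$-local systems, Adv. Math. {\bf 327} (2018) 225--348.

\bibitem{HHL}
J. Haglund, M. Haiman and N. Loehr, A combinatorial formula for Macdonald polynomials, J. Amer. Math. Soc. {\bf 18} (2005) 735--761.

\bibitem{Haiman}
M. Haiman, Hilbert schemes, polygraphs and the Macdonald positivity conjecture, J. Amer. Math. Soc. {\bf 14} (2001) 941--1006.

\bibitem{ILP}
R. Inoue, T. Lam and P. Pylyavskyy, On the cluster nature and quantization of geometric $R$-matrices, arXiv:1607.00722.

\bibitem{KNY}
K. Kajiwara, M. Noumi and Y. Yamada, Discrete dynamical systems with $W(A^{(1)}_{m-1}\times A^{(1)}_{n-1})$ symmetry, Lett. Math. Phys. {\bf 60} (2002) 211--219.

\bibitem{Koike}
K. Koike, On the decomposition of tensor products of the representations of the classical groups: by means of the universal characters, Adv. Math. {\bf 74} (1989) 57--86.

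\bibitem{LS}
K. Lee and R. Schiffler, Positivity for cluster algebras, Ann. of Math. {\bf 182} (2015) 73--125.

\bibitem{Mac}
I. G. Macdonald, {\it Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{M}
T. Masuda, On the rational solutions of $q$-Painlev\'e V equation, Nagoya Math. J. {\bf 169} (2003) 119--143; arXiv:nlin/0107050.

\bibitem{MOT}
T. Masuda, N. Okubo and T. Tsuda, Birational Weyl group actions and $q$-Painlev\'e equations via mutation combinatorics in cluster algebras, arXiv:2303.06704.

\bibitem{Okubo}
N. Okubo, Bilinear equations and $q$-discrete Painlev\'e equations satisfied by variables and coefficients in cluster algebras, arXiv:1505.03067.

\bibitem{T1}
T. Tsuda, Universal characters and $q$-Painlev\'e systems, Comm. Math. Phys. {\bf 260} (2005) 59--73.

\bibitem{T2}
T. Tsuda, Universal character and $q$-difference Painlev\'e equations with affine Weyl groups, arXiv:0811.3112.

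\bibitem{T3}
T. Tsuda, On an integrable system of $q$-difference equations satisfied by the universal characters: its Lax formalism and an application to $q$-Painlev\'e equations, arXiv:0901.3900.

\bibitem{TM}
T. Tsuda and T. Masuda, $q$-Painlev\'e VI equation arising from $q$-UC hierarchy, Comm. Math. Phys. {\bf 262} (2006) 595--609.

\end{thebibliography}

\end{document}
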